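# An elementary proof of Andersson's $L^p$ extension theorem for non-reduced subvarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson proved that holomorphic functions on a non-reduced subvariety of a strictly pseudoconvex domain extend with weighted $L^p$ estimates. We give a short proof of the full theorem. It uses the Koszul complex of $\xi-z$, the Levi polynomial, an integration by parts and Cartan's Theorem B.

## 1. Introduction

Let $\Omega\subset\mathbb C^N$ be open, and let $X\subset\Omega$ be the subspace defined by a coherent ideal sheaf $\mathcal J$. We assume that $X$ has pure dimension $n$, which includes having no embedded components. We also assume that $Z=X_{\rm red}$ is smooth. Write $\mathcal I$ for the ideal sheaf of $Z$, and put $\kappa=N-n$.

We recall the pointwise norm of [3]. Let $\omega$ be the sheaf of $\bar\partial$-closed $(0,\kappa)$-currents annihilated by $\mathcal J$ and by $\overline{\mathcal I}$. A local section $\mu$ of $\omega$ and a local holomorphic retraction $\pi$ onto $Z$ define a holomorphic differential operator $\mathcal L:\mathcal O_X\to\mathcal O_Z$ by
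$$\pi_*(\phi\,\mu\wedge d\xi_1\wedge\dots\wedge d\xi_N)=\mathcal L\phi\;d\zeta_1\wedge\dots\wedge d\zeta_n .$$
Here $\xi$ and $\zeta$ are coordinates on $\mathbb C^N$ and $Z$. These operators generate a locally finitely generated $\mathcal O_Z$-module $\mathcal N_X$. One puts $|\phi|_X=\sum_j|\mathcal L_j\phi|$, where the $\mathcal L_j$ are local generators. This is well defined up to constants on compact sets, and locally $|\mathcal L\phi|\lesssim|\phi|_X$ for each $\mathcal L\in\mathcal N_X$.

**Theorem 1** (Andersson [4, Theorem 1.1]). *Let $D\Subset\Omega$ be strictly pseudoconvex with smooth boundary, and let $\delta$ be the distance to $\partial D$. Assume that $Z$ meets $\partial D$ transversally and that $\mathcal O_X$ is Cohen–Macaulay at each point of $\Gamma=Z\cap\partial D$. Let $1\le p<\infty$ and $r>-1$. There is a constant $C$ such that every $\phi\in\mathcal O(X\cap D)$ with*
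$$\|\phi\|^p:=\int_{Z\cap D}\delta^{r+\kappa}|\phi|_X^p\,dV_Z<\infty$$
*has an extension $\Phi\in\mathcal O(D)$ with $\int_D\delta^r|\Phi|^p\,dV\le C^p\|\phi\|^p$.*

### Previous work

For reduced $X$, extension with estimates goes back to Henkin [11], Amar [2], Cumenge [9] and Beatrous [7]. Ortega and Fàbrega [13] treated jets along a submanifold cut out by $\kappa$ global equations.

The only proof of Theorem 1 that I know is that of [4]. It starts from a free resolution of $\mathcal O_X$, its Hefer morphisms, and its Andersson–Wulcan residue current [6]. That current is constructed by resolution of singularities; see [12] for an elementary construction in the Cohen–Macaulay case. The proof also needs:

- a structure theorem for the current at non-Cohen–Macaulay points;
- a support function that is almost antiholomorphic in the integration variable;
- a theorem on solving $\bar\partial$ inside the smooth ideal generated by $\mathcal J$, proved with pseudomeromorphic currents, to make the extension holomorphic.

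### What is new

The proof below uses none of these tools and no lemma from [4]. It rests on three observations.

1. At Cohen–Macaulay points, the identity matrix is a Koszul cycle. Lifting this cycle gives a reproducing kernel for $X$ (Section 3).
2. Up to a smooth factor, the boundary weight is a function of the defining function and the Levi polynomial alone. By transversality, its derivatives normal to $Z$ can be replaced by derivatives along $Z$. Thus the ordinary Levi polynomial suffices, and our kernels are holomorphic in $z$ from the start (Section 4).
3. The resulting local extensions differ by functions holomorphic across $\partial D$. Theorem B therefore glues them without any estimates, and no kernel is needed at non-Cohen–Macaulay points (Section 5).

Unlike [4], we do not obtain a single global formula, and the constant $C$ comes from the open mapping theorem. Section 6 contains two by-products: sharper weights for jets, and an example showing that the Cohen–Macaulay hypothesis cannot be dropped.

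The formalism of weights is from [8, 5]. Our kernel plays the role of the current $HR$ in [4] and is an analogue of the Bezoutian of a complete intersection [14]. Integration by parts is also used in [4], and is a classical device for such kernels; compare [1]. Lemma 2 and the completeness argument in Lemma 3 reprove facts from [3].

The cases $n=0$ and $n=N$ are trivial, so assume $0<n<N$. Neighbourhoods are tacitly shrunk so that smooth data are defined on their closures.

## 2. The norm in coordinates

Near a point of $Z$, permute the coordinates so that $\xi=(\xi',\xi'')\in\mathbb C^n\times\mathbb C^\kappa$ and $Z$ is a graph $\xi''=h(\xi')$. Put
$$\zeta=\xi',\qquad \tau=\xi''-h(\xi'),\qquad \pi(\xi)=\zeta .$$
We call this a *chart*, and identify $Z$ locally with an open subset of $\mathbb C^n$. Derivatives $\partial_\zeta,\partial_\tau$ refer to the coordinates $(\zeta,\tau)$.

Through $\pi$, the sheaf $\mathcal O_X$ is a coherent $\mathcal O_Z$-module, since $\tau^m\in\mathcal J$ for large $|m|$. It is torsion free because $X$ has pure dimension. At Cohen–Macaulay points it is free, by the Auslander–Buchsbaum formula.

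An $\mathcal O_Z$-linear map $\lambda:\mathcal O_X\to\mathcal O_Z$ extends to smooth functions by $\lambda\psi=\sum_m\lambda(\tau^m)\,\partial_\tau^m\psi(\zeta,0)/m!$. Leibniz' rule gives
$$\lambda(\phi\psi)=\sum_m\frac1{m!}\,\lambda(\tau^m\phi)\,\partial_\tau^m\psi(\zeta,0).\tag{1}$$
Write $d\xi''$ and $d\bar\tau$ for the products of the respective $\kappa$ differentials. Let $[\lambda]$ be the current $T\,d\bar\tau$, with $T$ a distribution, determined by $\pi_*(\psi[\lambda]\wedge d\xi'')=\lambda\psi$.

The currents $[\lambda]$ are exactly the local sections of $\omega$. They clearly belong to $\omega$. Conversely, if $\mu\in\omega$, then $d\bar\tau_j\wedge\mu=\bar\partial(\bar\tau_j\mu)=0$, so $\mu=T\,d\bar\tau$. Since $\bar\tau_jT=0$, the distribution $T$ is a finite sum of $\partial_\tau$-derivatives of the Dirac mass at $\tau=0$, with coefficients depending on $\zeta$. These coefficients are holomorphic because $\bar\partial\mu=0$. The resulting operator factors through $\mathcal O_X$ because $\mathcal J\mu=0$.

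**Lemma 2.** *For $0\le k\le|m|$ we have, locally, $|\partial_{\zeta_1}^k\lambda(\tau^m\phi)|\lesssim|\phi|_X$.*

*Proof.* For $a\in\mathbb C^\kappa$ consider the retraction $\pi_a=(\zeta_1+a\cdot\tau,\zeta_2,\dots,\zeta_n)$. Apply (1) to the pullback of a test function by $\pi_a$ and integrate by parts. This shows that the operator defined by $[\lambda]$ and $\pi_a$ is
$$\phi\mapsto\pm\sum_m\frac{(-a)^m}{m!}\,\partial_{\zeta_1}^{|m|}\lambda(\tau^m\phi).$$
Each coefficient of this polynomial in $a$ is a linear combination of finitely many of its values, so it belongs to $\mathcal N_X$. This proves the case $k=|m|$. In general write $m=m'+m''$ with $|m'|=k$, and replace $\lambda$ by $\lambda(\tau^{m''}\cdot)$. ∎

Let $A_X=\{\phi\in\mathcal O(X\cap D):\|\phi\|<\infty\}$ and $A_D=\mathcal O(D)\cap L^p(\delta^r dV)$.

**Lemma 3.** *To prove Theorem 1, it suffices to show that each $\phi\in A_X$ has some extension in $A_D$.*

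*Proof.* We first check that $A_X$ is a Banach space. A torsion-free coherent sheaf embeds locally in a free one. So on a small coordinate polydisc $U$ about any point of $Z\cap D$, there is an injective $\mathcal O_Z$-linear map $\Lambda:\mathcal O_X\to\mathcal O_Z^l$. Its components lie in $\mathcal N_X$, so $\|\cdot\|$ is a norm.

By Theorem B, $\Lambda$ maps $\mathcal O(U)$ onto the space of sections of the coherent subsheaf $\Lambda\mathcal O_X$. This space is closed in $\mathcal O(Z\cap U)^l$, by Cartan's closedness theorem for submodules [10]. Hence the map is open onto it.

If $(\phi_k)$ is Cauchy in $A_X$, then $\Lambda\phi_k$ converges locally uniformly. By openness, the $\phi_k$ have representatives converging in $\mathcal O(U)$. The local limits define $\phi\in\mathcal O(X\cap D)$ with $\mathcal L\phi_k\to\mathcal L\phi$ for all $\mathcal L\in\mathcal N_X$. Fatou's lemma gives $\|\phi_k-\phi\|\to0$.

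The pairs $(\Phi,\phi)$ with $\Phi|_X=\phi$ form a closed subspace of $A_D\times A_X$, since the condition is locally $\Lambda\Phi=\Lambda\phi$. If its projection to $A_X$ is onto, the open mapping theorem gives $C$. ∎

## 3. A Cauchy formula on $X$

### Weights and kernels

All differentials are taken in $\xi$, and $z$ is a holomorphic parameter. A form is *admissible* if its coefficients are smooth in $(\xi,z)$ and holomorphic in $z$. Let $\iota$ be contraction with $2\pi i\sum_j(\xi_j-z_j)\partial/\partial\xi_j$, and put $\nabla=\iota-\bar\partial$. Then $\iota\bar\partial=-\bar\partial\iota$ and $\nabla^2=0$.

Let $\nabla'$ be the corresponding operator in the variables $(\zeta,z')$ on $\mathbb C^n$. We use the standard weighted Cauchy formula [5]: if $G=G_{0,0}+\dots+G_{n,n}$ is a compactly supported $C^1$ form on $\mathbb C^n$ and $\nabla'G=0$, then
$$\int G=G_{0,0}(z').\tag{2}$$
Indeed, the full Bochner–Martinelli form $u$ satisfies $\nabla'u=1-[z']$, and $\int\nabla'(u\wedge G)=0$.

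A *weight* is an admissible form $g=\sum_k g_{k,k}$ with $\nabla g=0$ and $g_{0,0}(z,z)=1$. Products of weights are weights.

Given balls $V\Subset U$ centred at $x$, there is a *cut-off weight* $\gamma$ on $U\times V$ that equals $1$ for $\xi\in V$ and has compact $\xi$-support in $U$. To construct it, put $S=\sum_j\overline{(\xi_j-x_j)}\,d\xi_j$, and take $\chi\in C_c^\infty(U)$ equal to $1$ near $\overline V$. For $z\in V$ and $\xi\notin V$ we have $\iota S\ne0$, so $\nabla S$ is invertible. Set $\gamma=1-\nabla\big((1-\chi)S/\nabla S\big)$.

A *kernel* is a family of currents that is locally a finite sum $\sum\mu_j(\xi)\wedge\beta_j(\xi,z)$, with $\mu_j\in\omega$ and $\beta_j$ admissible. We write $W\equiv0$ if locally $W=\sum f_l(z)W_l$, with $f_l\in\mathcal J$ and $W_l$ kernels. Both notions are preserved by $\iota$, by $\bar\partial$, and by multiplication with admissible forms.

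Now take a chart in which $\mathcal O_X$ is free, with basis $(e_k)$ and dual basis $(\lambda_j)$. Choose holomorphic representatives of the $e_k$. By (1), every kernel has a unique expression
$$W=\sum_j[\lambda_j]\wedge b_j(\zeta,z),\tag{3}$$
where the $b_j$ are admissible forms in the differentials $d\xi_l$ and $d\bar\zeta_l$. Taylor expansion in $\tau(z)$ then gives
$$W\equiv\sum_{j,k}e_k(z)\,[\lambda_j]\wedge b_{jk}(\zeta,z').\tag{4}$$
The $b_{jk}$ are also unique: they are obtained by applying $\lambda_k$ to $b_j$ in the variable $z$.

Suppose $W$ has bidegree $(\kappa,\kappa)$, and let $b^0_{jk}$ be the coefficient of $d\xi''$ in $b_{jk}$. The *symbol* of $W$ in the chart is the matrix $\sigma(W)=(b^0_{jk}(\zeta,\zeta))$, acting by
$$\sigma(W)\phi=\sum_{j,k}b^0_{jk}(\zeta,\zeta)\,\lambda_j(\phi)\,e_k .$$
For holomorphic $f$ we have
$$\sigma(f(\xi)W)=\sigma(W)\circ f,\qquad\sigma(f(z)W)=f\circ\sigma(W).\tag{5}$$

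Call $W$ a *cycle* if $\iota W\equiv0$, and a *boundary* if $W\equiv\iota W'$ for some kernel $W'$.

**Lemma 4.** *Let $y\in Z$ lie in such a chart. The following hold for germs of kernels at $(y,y)$.*

*(a) Every cycle of bidegree $(k,l)$ with $k>\kappa$ is a boundary.*

*(b) A cycle of bidegree $(\kappa,\kappa)$ is a boundary if and only if its symbol vanishes.*

*(c) There is a $\bar\partial$-closed cycle of bidegree $(\kappa,\kappa)$ whose symbol is the identity $I$.*

*Proof.* Recall that if $a_1$ is a non-zero-divisor on a module $P$, then the reduction map of Koszul complexes
$$\operatorname{Kos}(a_1,\dots,a_N;P)\to\operatorname{Kos}(a_2,\dots,a_N;P/a_1P)$$
is an isomorphism in homology. Indeed, write $d\xi_l$ for the generators and $\iota$ for the differential. The map is onto, and its kernel consists of the elements $d\xi_1\wedge u+a_1w$ with $u,w$ free of $d\xi_1$. If such an element is a cycle, then $u=-\iota w$, so the element equals $\iota(d\xi_1\wedge w)$. Thus the kernel is acyclic.

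Let $P$ be the module of germs of $(0,\kappa)$-kernels modulo $\equiv$, and let $a_l=2\pi i(\xi_l-z_l)$. Modulo $\equiv$, the kernels of bidegree $(*,\kappa)$ form $\operatorname{Kos}(a_1,\dots,a_N;P)$. Those of bidegree $(*,l)$ form a direct sum of copies of this complex.

By (4), $P$ is free over the ring of admissible germs $b(\zeta,z')$. Hence $a_1,\dots,a_n$ is a regular sequence on $P$, and dividing by it amounts to setting $z'=\zeta$. The quotient $P_0$ is the module of smooth matrices on $Z$.

So the homology is that of $\operatorname{Kos}(a_{n+1},\dots,a_N;P_0)$. This complex has length $\kappa$, and in degree $\kappa$ the reduction map is $\sigma$. This proves (a) and (b).

By (5), each $a_l$ acts on $P_0$ as a commutator. Hence $I\,d\xi''$ is a cycle. Repeat the argument with holomorphic germs $b(\zeta,z')$ in place of admissible ones. It lifts $I\,d\xi''$ to a cycle (4) with holomorphic $b_{jk}$, which proves (c). ∎

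For example, for $\mathcal J=(\xi_2^{M+1})$ in $\mathbb C^2$, the cycle in (c) can be taken to be Taylor's kernel $\sum_{k\le M}z_2^k\,[\partial_{\xi_2}^k/k!]\wedge d\xi_2$.

**Lemma 5.** *Let $V\subset U$ be bounded open subsets of such a chart. On $U\times V$, let $g$ be a weight and let $B=B_\kappa+\dots+B_N$ be a kernel, with $B_k$ of bidegree $(k,k)$ and $\nabla B\equiv0$. Let $\phi\in\mathcal O(X\cap U)$. Suppose that $G=\pi_*(\phi B\wedge g)$, extended by zero, is $C^1$ on $\mathbb C^n\times V$. Then the holomorphic function $z\mapsto\int G(\cdot,z)$ restricts to $\sigma(B_\kappa)\phi$ on $X\cap V$.*

*Proof.* The vector field defining $\iota$ projects under $\pi$ to the one defining $\nabla'$, so $\nabla'\pi_*=\pi_*\nabla$. Hence the coefficients of $\nabla'G$ lie in $\mathcal J$ as functions of $z$. Applying $\lambda_k$ to $G$ in the variable $z$ gives forms $G^k(\zeta,z')$ with $\nabla'G^k=0$. By (2), the restriction of $\int G$ to $X$ is
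$$\sum_kG^k_{0,0}(z',z')\,e_k=\sigma(g_{0,0}B_\kappa)\phi .$$
Near the diagonal, Taylor's formula in $z$ gives $g_{0,0}-1=\iota c$ for an admissible $(1,0)$-form $c$. Also $\iota B_\kappa\equiv0$, since this is the lowest component of $\nabla B$. Thus $(g_{0,0}-1)B_\kappa\equiv\iota(c\wedge B_\kappa)$, which has symbol zero. ∎

**Proposition 6.** *In a neighbourhood of $\Delta=\{(x,x):x\in\Gamma\}$ there is a kernel $B=B_\kappa+\dots+B_N$ with $\nabla B\equiv0$, such that $\sigma(B_\kappa)=I$ in some chart at each point of $\Gamma$.*

*Proof.* Cover $\Gamma$ by finitely many charts $U_i$, with cycles $B^i$ on $U_i\times U_i$ as in Lemma 4(c). Let $\sigma_i$ denote the symbol in $U_i$.

Let $y\in Z\cap U_i\cap U_j$ and $\phi\in\mathcal O_{X,y}$, and let $\gamma$ be a cut-off weight on a small ball about $y$. Computing $\int\phi B^i\wedge\gamma$ by Lemma 5 in both charts gives
$$\sigma_j(B^i)\phi=\sigma_i(B^i)\phi=\phi .$$
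By Lemma 4(b), $B^i-B^j$ is a boundary near $(y,y)$.

Take $\chi_i\in C_c^\infty(U_i)$ with $\sum\chi_i=1$ near $\Gamma$, and put $B_\kappa=\sum\chi_i(\xi)B^i$ near $\Delta$. Locally $B_\kappa\equiv B^j+\iota W$ for some kernel $W$. Hence $B_\kappa$ is a cycle with symbol $I$, and $\bar\partial B_\kappa$ is locally a boundary.

A kernel that is locally a boundary along $\Delta$ is a boundary near $\Delta$, because $\iota$ commutes with partitions of unity in $\xi$. So $\bar\partial B_\kappa\equiv\iota B_{\kappa+1}$ for some $B_{\kappa+1}$. Inductively, if $\bar\partial B_{k-1}\equiv\iota B_k$ with $k>\kappa$, then $\bar\partial B_k$ is a cycle, and Lemma 4(a) gives $\bar\partial B_k\equiv\iota B_{k+1}$. The process ends at $k=N$. ∎

## 4. Local extensions

Write $D=\{\rho<0\}$, where the defining function $\rho$ is strictly plurisubharmonic near $\partial D$. Fix $\phi\in A_X$, and choose $M$ with $\mathcal I^{M+1}\subset\mathcal J$ near $\Gamma$. Put $A=r+\kappa+2n$ and fix an integer $\alpha>A+M+1$.

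Define $v$ from the Levi polynomial, with derivatives of $\rho$ taken in the standard coordinates:
$$v(\xi,z)=-\rho(\xi)+\sum_j\rho_j(\xi)(\xi_j-z_j)-\tfrac12\sum_{j,k}\rho_{jk}(\xi)(\xi_j-z_j)(\xi_k-z_k).$$
Fix an admissible $(1,0)$-form $q$ with $v=-\rho(\xi)+\iota q$. Near $\Delta$, Taylor's formula gives
$$2\operatorname{Re}v\ge-\rho(\xi)-\rho(z)+c|\xi-z|^2\tag{6}$$
with $c>0$. On the diagonal,
$$d_\xi v=-\bar\partial\rho,\qquad d_zv=-\partial\rho .\tag{7}$$

For $(\xi,z)\in D\times D$ near $\Delta$ we have the Berndtsson–Andersson weight
$$g=\big(1-\nabla(q/\rho)\big)^{-\alpha-1}=\sum_k\binom{-\alpha-1}{k}\Big(\frac{-\rho}{v}\Big)^{\alpha+1+k}\big(\bar\partial(q/\rho)\big)^k,\qquad\rho=\rho(\xi).$$
The forms $\rho^{k+1}(\bar\partial(q/\rho))^k$ are smooth across $\partial D$, since $\bar\partial\rho\wedge\bar\partial\rho=0$.

Now fix $x\in\Gamma$ and a chart as in Proposition 6. By transversality we may number the $\zeta_j$ so that $\partial_{\zeta_1}\rho(x)\ne0$. Take small balls $V_x\Subset U_x$ about $x$ and a cut-off weight $\gamma_x$. Only the terms of $g$ with $k\le n$ contribute to $B\wedge g$, for degree reasons. Therefore
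$$B\wedge g\wedge\gamma_x=K\,W_x,\qquad K=\frac{(-\rho)^\alpha}{v^{\alpha+n+1}},$$
where $W_x$ is a kernel on all of $U_x\times V_x$, with compact $\xi$-support in $U_x$. Put $Z_x=Z\cap D\cap U_x$ and
$$\Phi_x(z)=\int_{Z_x}\pi_*(\phi KW_x),\qquad z\in V_x\cap D .$$

### Step 1: $\Phi_x$ extends $\phi$

By (1) and (3), each coefficient of $\pi_*(\phi KW_x)$ is a finite sum of terms
$$b(\zeta,z)\;\lambda_j(\tau^m\phi)\;\partial_\tau^mK\big|_{\tau=0},\qquad|m|\le M,\tag{8}$$
where $b$ is admissible and has compact $\zeta$-support in $Z\cap U_x$.

By Lemma 2, the holomorphic functions $\lambda_j(\tau^m\phi)$ are in $L^p(\delta^{r+\kappa})$ near $x$. The mean value inequality and Cauchy's estimates, on balls in $Z$ of radius comparable to $\delta$, show that they are $O(\delta^{-A})$ and their gradients are $O(\delta^{-A-1})$. For $z$ in a compact subset of $V_x\cap D$, the derivatives of $K$ of order $l$ are $O(\delta(\xi)^{\alpha-l})$.

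Since $\alpha>A+M+1$, the terms (8) are $C^1$ when extended by zero. Lemma 5, applied on $(U_x\cap D)\times(V_x\cap D)$, shows that $\Phi_x$ is holomorphic and extends $\phi$.

We also need a description that does not involve the chart. Let $\psi$ be smooth on $\mathbb R$, with $0\le\psi\le1$, $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. Put $\psi_\varepsilon=\psi(-\rho/\varepsilon)$. Then $K_\varepsilon=\psi_\varepsilon K$ satisfies the same derivative bounds as $K$, uniformly in $\varepsilon$. By dominated convergence,
$$\Phi_x(z)=\lim_{\varepsilon\to0}\int\psi_\varepsilon\,\phi\,B\wedge g\wedge\gamma_x .\tag{9}$$

### Step 2: a pointwise estimate

We claim that
$$|\Phi_x(z)|\lesssim\int_{Z_x}|K|\,|\phi|_X\,dV_Z,\qquad z\in V_x\cap D.\tag{10}$$

By (7), the Jacobian of $(\rho,v)$ with respect to $(\zeta_1,\bar\zeta_1)$ equals $-|\partial_{\zeta_1}\rho|^2\ne0$ at $(x,x)$. So for small $U_x$ there are vector fields $Y_l$, combinations of $\partial_{\zeta_1}$ and $\partial_{\bar\zeta_1}$ with smooth coefficients on $U_x\times U_x$, such that
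$$Y_l\rho=\partial_{\tau_l}\rho,\qquad Y_lv=\partial_{\tau_l}v .$$
The function $K_\varepsilon$ depends only on $(\rho,v)$ and is holomorphic in $v$. Hence $\partial_{\tau_l}K_\varepsilon=Y_lK_\varepsilon$.

If $Q$ is a differential operator in $\partial_{\zeta_1},\partial_{\bar\zeta_1}$, it follows that
$$\partial_{\tau_l}(QK_\varepsilon)=(\partial_{\tau_l}Q+QY_l)K_\varepsilon,$$
where $\partial_{\tau_l}Q$ means differentiating the coefficients. By induction, $\partial_\tau^mK_\varepsilon=Q_mK_\varepsilon$. Here $Q_m$ has order at most $|m|$ in $\partial_{\zeta_1},\partial_{\bar\zeta_1}$, and its coefficients are smooth and independent of $\varepsilon$.

Insert this in (8), with $K_\varepsilon$ in place of $K$, and integrate by parts on $Z_x$. There are no boundary terms. At most $|m|$ derivatives fall on the holomorphic function $\lambda_j(\tau^m\phi)$, so Lemma 2 bounds the resulting integrand by a constant times $|K||\phi|_X$. Letting $\varepsilon\to0$ gives (10).

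### Step 3: $\Phi_x\in L^p(V_x\cap D,\delta^rdV)$

This is the usual Schur test. For $s>-1$, $t>0$ and points in $U_x\cap D$,
$$\int_{Z_x}\frac{\delta(\xi)^s\,dV_Z(\xi)}{|v|^{n+1+s+t}}\lesssim\delta(z)^{-t},\qquad\int_{U_x\cap D}\frac{\delta(z)^s\,dV(z)}{|v|^{N+1+s+t}}\lesssim\delta(\xi)^{-t}.\tag{11}$$

For the first estimate, put $u_1=-\rho(\xi)$, $u_2=\operatorname{Im}v$ and $u'=(\zeta_l-z_l)_{l=2}^n$. By (7), these are real coordinates on $Z\cap U_x$, uniformly in $z$, if $U_x$ is small. By (6),
$$|v|\gtrsim\delta(z)+u_1+|u_2|+|u'|^2.$$
Integrating in $u'$ and $u_2$ leaves $\int_0^\infty u_1^s(\delta(z)+u_1)^{-1-s-t}du_1=C\delta(z)^{-t}$. The second estimate is proved in the same way. The coordinates are now $-\rho(z)$, $\operatorname{Im}v$ and the differences of the $N-1$ chart coordinates other than $\zeta_1$.

Choose $0<\eta<1$ with $\eta':=(p-1)\eta<r+1$. By (10), Hölder's inequality and the first estimate in (11),
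$$|\Phi_x(z)|^p\lesssim\Big(\int_{Z_x}|K|\delta^{-\eta}\Big)^{p-1}\int_{Z_x}|K|\delta^{\eta'}|\phi|_X^p\lesssim\delta(z)^{-\eta'}\int_{Z_x}|K|\delta^{\eta'}|\phi|_X^p .$$
Multiply by $\delta(z)^r$ and integrate in $z$. The second estimate in (11), with $s=r-\eta'$ and $t=\alpha-\kappa-r+\eta'>0$, gives
$$\int_{V_x\cap D}\delta^r|\Phi_x|^p\,dV\lesssim\|\phi\|^p .$$

### Step 4: the boundary singularities do not depend on $x$

We claim that *$\Phi_x-\Phi_{\tilde x}$ extends holomorphically across each point of $V_x\cap V_{\tilde x}\cap\partial D$, and $\Phi_x$ extends across each point of $(V_x\cap\partial D)\setminus Z$.*

Let $y\in V_x\cap\partial D$, and let $\theta\in C_c^\infty(V_x)$ equal $1$ near $y$. Split (9) by writing $1=\theta(\xi)+(1-\theta(\xi))$.

The part with $1-\theta$ is an integral of terms (8) that vanish for $\xi$ near $y$. By (6), $v$ is bounded away from zero on their support, for all $z$ in a neighbourhood of $y$ in $\mathbb C^N$. This part is therefore holomorphic near $y$.

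Since $\gamma_x=1$ on the support of $\theta$, the other part is $\lim_{\varepsilon\to0}\int\psi_\varepsilon\theta\phi\,B\wedge g$. If $\theta$ is supported in $V_x\cap V_{\tilde x}$, this is the same for $x$ and $\tilde x$. If $\theta$ is supported off $Z$, it is zero. The claim follows.

## 5. Proof of Theorem 1

Let $\phi\in A_X$. Cover $\overline D$ by the following relatively open sets $O_i$, each with an extension $\Phi_i\in\mathcal O(O_i\cap D)$ of $\phi$:

- $D$, with any holomorphic extension of $\phi$, which exists by Theorem B;
- $\overline D\setminus Z$, with the function $0$;
- finitely many sets $V_x\cap\overline D$ covering $\Gamma$, with the functions $\Phi_x$.

Each $\Phi_i$ is in $L^p(\delta^rdV)$ near every point of $O_i$. By Step 4, $\Phi_i-\Phi_j$ defines a holomorphic germ at every point of $O_i\cap O_j$.

These germs lie in $\mathcal J$. This needs checking only at points of $\Gamma$. There the holomorphic functions $\lambda_k(\Phi_i-\Phi_j)$ vanish on $Z\cap D$, so they vanish as germs on $Z$.

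Thus $(\Phi_i-\Phi_j)$ is a cocycle of $\mathcal J|_{\overline D}$. Since $\overline D$ has a basis of Stein neighbourhoods, Theorem B gives $H^1(\overline D,\mathcal J)=0$. Hence $\Phi_i-\Phi_j=f_i-f_j$, where $f_i$ is a section of $\mathcal J$ in a neighbourhood of $O_i$.

The functions $\Phi_i-f_i$ define an extension $\Phi\in\mathcal O(D)$ of $\phi$. The $f_i$ are locally bounded on $O_i$ and $r>-1$, so $\Phi$ is in $L^p(\delta^rdV)$ near every point of $\overline D$. By compactness $\Phi\in A_D$, and Lemma 3 completes the proof. ∎

## 6. Two by-products

### Jets

The same proof gives Andersson's second theorem [4, Theorem 1.2], which concerns $\kappa=1$. It also gives the version in higher codimension suggested in the last remark of [4]. For $Z$ cut out by $\kappa$ global equations, compare [13].

**Theorem 7.** *If $\mathcal J=\mathcal I^{M+1}$, then Theorem 1 holds with $\|\phi\|^p$ replaced by*
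$$\sum_{|\beta|\le M}\int_{Z\cap D}\delta^{r+\kappa+p|\beta|/2}\,|\partial^\beta\phi|^p\,dV_Z ,$$
*where $\partial^\beta$ runs over the holomorphic derivatives in $\mathbb C^N$.*

*Proof.* Use only kernels that are locally sums of terms $f(z)\mu$ times admissible forms, where $f\in\mathcal I^k$ and $\mathcal I^{k+1}\mu=0$ for some $k$. This class is preserved by all the operations of Section 3.

In the monomial basis $\tau^j$, $|j|\le M$, the module $P$ of Lemma 4 is replaced by its free direct summand spanned by the $\tau(z)^l[\lambda_j]$ with $|l|\ge|j|$. The corresponding matrices include $I$. So Lemma 4 and Proposition 6 hold within this class.

In (8), the factor $b$ and its derivatives along $Z$ are now $O(\operatorname{dist}(z,Z)^{|j|})$, which is $O(|v|^{|j|/2})$ by (6). The operator $\lambda_j(\tau^m\cdot)$ is zero or has order $|j|-|m|$. After increasing $\alpha$ by $M$, Steps 1 and 2 therefore give
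$$|\Phi_x(z)|\lesssim\sum_{|\beta|\le M}\int_{Z_x}|K|\,|v|^{|\beta|/2}\,|\partial^\beta\phi|\,dV_Z .$$
Apply Step 3 to $\delta^{|\beta|/2}|\partial^\beta\phi|$, with $\alpha-|\beta|/2$ in place of $\alpha$. Step 4, Section 5 and Lemma 3 are unchanged. ∎

### The Cohen–Macaulay hypothesis cannot be dropped

In $\mathbb C^4_{z,w}$ take $\mathcal J=(w_1^2,\,w_1w_2,\,w_2^2,\,z_2w_1-z_1w_2)$, an example considered in [3, 4]. As an $\mathcal O_Z$-module, $\mathcal O_X\cong\mathcal O_Z\oplus(z_1,z_2)$. So $X$ has pure dimension $2$ and is Cohen–Macaulay except at $0$. Let
$$D=\{|z_1-1|^2+|z_2|^2+|w|^2<1\},\qquad\phi=w_1/z_1 .$$
Then $Z=\{w=0\}$ is transversal to $\partial D$, and $z_1$ vanishes on $\overline D$ only at $0$.

For every $\lambda$, the relation $z_2\lambda(w_1)=z_1\lambda(w_2)$ shows that $\lambda(\phi)$ is holomorphic at $0$. Since $w_1\phi=w_2\phi=0$, the current $\phi[\lambda]$ extends across $0$ as a section of $\omega$. Hence $|\phi|_X$ is bounded on $Z\cap D$, and $\|\phi\|<\infty$.

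Every extension $\Phi$ satisfies $z_1\Phi_{w_1}+z_2\Phi_{w_2}=1$ on $Z$, so $\Phi_{w_1}(t,0,0,0)=1/t$. For small $t>0$, the domain $D$ contains a polydisc about this point with radii comparable to $(t,\sqrt t,\sqrt t,\sqrt t)$, on which $\delta$ is comparable to $t$. If $\Phi\in A_D$, Cauchy's estimate on this polydisc gives
$$1/t\lesssim t^{-1/2-(5+r)/p}.$$
Thus $\phi$ has no extension in $A_D$ when $p>10+2r$.
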